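\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Large gaps between sums of two squares\\ and the limit of sieve methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Richards showed by a congruence construction that the sums of two squares up to $X$
have gaps of length $\gg\ln X$. We prove that this order is the exact limit of such
constructions and, more generally, of all sieve weights of level $X^{O(1)}$. Below this
limit we show that at least $Xe^{-C\lambda^2}$ integers $n\le X$ are followed by a gap of
length $\lambda\sqrt{\ln X}$, uniformly for $1\le\lambda\le c\sqrt{\ln X}$. For
$\lambda\le(\ln X)^{1/2-\varepsilon}$ no sieve gives an exponent of smaller order than
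$\lambda^2$.

On the way we solve Jacobsthal's problem for primes of the form $4m+3$: the longest run
of integers that can be covered by $k$ such primes has order $k\ln k$.
\end{abstract}

\section{Introduction}

Write $\mathcal S$ for the set of positive integers of the form $a^2+b^2$, and $g(X)$ for
the largest difference between neighbouring elements of $\mathcal S\cap[1,X]$.
R.\,Bambah and S.\,Chowla \cite{BaCh} proved that $g(X)\ll X^{1/4}$. In the other
direction, P.\,Erd\H{o}s \cite{Erd} obtained $g(X)\gg\ln X/\sqrt{\ln\ln X}$ and
I.\,Richards \cite{Rich} obtained $g(X)\ge(1/4-o(1))\ln X$. The constant was raised to
$195/449$ by R.\,Dietmann and C.\,Elsholtz \cite{DiEl} and to $390/449$ by
A.\,Kalmynin and S.\,Konyagin \cite{KK}; see also \cite{DEKKM}. The predicted order of
$g(X)$ is $(\ln X)^{3/2}$.

These lower bounds all come from covering an interval by congruences. It is observed in
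\cite{KK} that the constructions considered there cannot give more than
$\ln^2X/\sqrt{\ln\ln X}$, which leaves room even for the predicted order. For primes and
for other one-dimensional sieves, better coverings do lead past $\ln X$
\cite{FGKMT,FKMPT}. For primes a further gain was recently obtained by using large prime
factors in a short progression (see the account in \cite{Fre}). In this article we
determine how far coverings and sieve weights can go for $\mathcal S$.

Call a natural number $n$ \emph{$Y$-free} if none of $n+1,\dots,n+Y$ lies in $\mathcal S$.
Let $\operatorname{rad}q$ be the product of the distinct primes dividing $q$. A
\emph{sieve of level $X$ for gaps of length $Y$} is a function $W$ on the integers such
that
\begin{enumerate}
\item $W$ is a finite real linear combination of indicator functions of residue classes
to moduli $q$ with $\operatorname{rad}q\le X$;
\item $W\le1$, and $W(n)\le0$ for every natural $n$ that is not $Y$-free.
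\end{enumerate}
No restriction is placed on the shape or the size of the coefficients. The definition
covers the indicator of a single class given by the Chinese remainder theorem. It also
covers inclusion--exclusion minorants, and Selberg-type weights
$F(n)^2\bigl(1-\sum_{j\le Y}\nu(n+j)\bigr)$ with a sieve majorant $\nu$ of $\mathcal S$,
suitably normalized. Let $\delta(X,Y)\ge0$ be the supremum of the mean values of all such
$W$.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following holds for large $X$ and
every natural $Y=\lambda\sqrt{\ln X}$ with $\lambda\ge1$.
\begin{enumerate}
\item[(a)] If $Y\ge C\ln X$, then $\delta(X,Y)=0$.
\item[(b)] If $Y\le c\ln X$, then $\delta(X,Y)\ge e^{-C\lambda^2}$, and at least
$Xe^{-C\lambda^2}$ natural numbers $n\le X$ are $Y$-free.
\item[(c)] If $0<\varepsilon<1/2$, $Y\le(\ln X)^{1-\varepsilon}$ and
$X\ge X_0(\varepsilon)$, then $\delta(X,Y)\le2e^{-c_\varepsilon\lambda^2}$ for some
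$c_\varepsilon>0$ depending only on $\varepsilon$.
\end{enumerate}
\end{theorem}

The mean gap in $\mathcal S$ has order $\sqrt{\ln X}$. The Poisson model \cite{FKR}
predicts a frequency exponential in $\lambda$, which falls to $1/X$ at
$Y\asymp(\ln X)^{3/2}$. Theorem \ref{main} says that a sieve sees a Gaussian tail instead,
and that it sees nothing beyond $Y\asymp\ln X$.

For a single congruence we obtain explicit constants. Let $h(k)$ be the greatest length of
a run of consecutive integers each of which is divisible by one of $k$ primes congruent
to $3$ modulo $4$, the primes being chosen freely.

\begin{theorem}\label{cover}
\begin{enumerate}
\item[(a)] For $k\to+\infty$ we have
\[
\left(\tfrac12-o(1)\right)k\ln k\le h(k)\le\left(\tfrac{50}7+o(1)\right)k\ln k .
\]
\item[(b)] If $Y$ is large and none of some $Y$ consecutive integers is a sum of two
squares modulo $P$, then $Y\le29\ln\operatorname{rad}P$.
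\item[(c)] The constant $29$ cannot be replaced by a number less than $2$. Moreover,
$g(X)\ge(2-o(1))\ln X$.
\end{enumerate}
\end{theorem}

For unrestricted primes the order of the function in (a) is unknown. It lies between
$k(\ln k)^{2-o(1)}$ \cite{FGKMT} and $k^2/(\ln\ln k)^2$ \cite{OAI}, the latter improving
the bound of H.\,Iwaniec \cite{Iw2}.

We do not improve the order of magnitude of either bound for $g(X)$, and the prediction
$g(X)\asymp(\ln X)^{3/2}$ remains unproved. What we show is that neither congruence
constructions nor sieve weights can approach it.

Throughout, $\mathcal B$ is the set of primes congruent to $3$ modulo $4$. We use the prime
number theorem for $\mathcal B$ and the Mertens estimate
\begin{equation}\label{mertens}
\sum_{u<p\le v,\ p\in\mathcal B}\frac1p=\frac12\ln\frac{\ln v}{\ln u}
+O\left(\frac1{\ln u}\right)\qquad(2\le u\le v).
\end{equation}
We also use the following local fact, which comes from Hensel's lemma and the Chinese
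remainder theorem:
\begin{quote}
$(*)$\quad An integer that is congruent to $1$ modulo $4$ and is divisible by no prime
$p\in\mathcal B$ with $p\mid P$ is a sum of two squares modulo $P$.
\end{quote}

\section{Covering by congruences}

We need to sift $N$ numbers by the primes of $\mathcal B$ up to a constant multiple of $N$.
This is the sifting limit of the half-dimensional sieve, where the main term in the usual
lower bound vanishes. We use Rosser's weights, for which the integers congruent to $3$
modulo $4$ are a classical extremal example (see \cite{Iw1} and \cite[Ch.~14]{FI}). The
new point is that the remainders in this example have a definite sign on average. This
bounds the number of weights by the main term, without evaluating either.

\begin{proposition}\label{interval}
Let $3\le z\le D$ and let $\Pi$ be the product of the primes $p\in\mathcal B$ with
$p\le z$. Let $R(T)$ be the number of natural $n\le T$ with $n\equiv3\pmod4$ and
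$(n,\Pi)=1$. Then any arithmetic progression with difference $1$ or $4$ and with
$N\ge5D/2$ terms contains more than
\[
4R(D)+\frac{12}D\int_0^DR(T)\,dT
\]
terms coprime to $\Pi$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the set of divisors $d=p_1\cdots p_r$ of $\Pi$, where $r\ge0$ and
$p_1>\dots>p_r$, such that $p_1\cdots p_{m-1}p_m^2\le D$ for every even $m$ with
$2\le m\le r$. Every $d\in\mathcal D$ satisfies $d\le D$ and $d\equiv\mu(d)\pmod4$. If
$\mu(d)=1$, then $d\le D/3$. Put
\[
\Lambda(n)=\sum_{d\mid n,\ d\in\mathcal D}\mu(d),\qquad
M=\sum_{d\in\mathcal D}\frac{\mu(d)}d .
\]

If $(n,\Pi)=1$, then $\Lambda(n)=1$. Otherwise let $\ell$ be the least prime factor of
$(n,\Pi)$, and pair each divisor $d$ of $(n,\Pi)/\ell$ with $d\ell$. If
$d\ell\in\mathcal D$, then $d\in\mathcal D$ and the two terms cancel. If $d\in\mathcal D$
and $d\ell\notin\mathcal D$, then $\mu(d)=-1$ and $d\ell^2>D$. Hence $\Lambda(n)\le0$.

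Suppose that such an unpaired $d$ exists, that $n>0$ and that $n\equiv3\pmod4$. Then
$n/(d\ell)\equiv3\pmod4$, so $n/(d\ell)$ has a prime factor in $\mathcal B$. This factor
is at least $\ell$, whence $n\ge d\ell^2>D$. Thus $\Lambda$ is a minorant of the indicator
of $(n,\Pi)=1$, and it equals this indicator at all natural $n\le D$ with
$n\equiv3\pmod4$.

Let $0\le T\le D$ and sum $\Lambda(n)$ over natural $n\le T$ with $n\equiv3\pmod4$. With
$y=T/d$, the number of multiples of $d$ in this sum is $[(y+1)/4]$ if $\mu(d)=1$ and
$[(y+3)/4]$ if $\mu(d)=-1$. Therefore
\begin{equation}\label{identity}
\frac{TM}4=R(T)+\sum_{d\in\mathcal D}\varphi_{\mu(d)}(T/d),
\end{equation}
where
\[
\varphi_1(y)=\frac y4-\left[\frac{y+1}4\right],\qquad
\varphi_{-1}(y)=\left[\frac{y+3}4\right]-\frac y4 .
\]
Both functions have period $4$ and mean value $1/4$, and both are at least $-1/4$. We have
$\varphi_1(y)=y/4$ on $[-1,3)$ and $\varphi_{-1}(y)=-y/4$ on $[-3,1)$. It follows that
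for all $y$
\[
\int_0^y\varphi_1\ge\frac y4-\frac18,\qquad\int_0^y\varphi_{-1}\ge\frac y4-\frac38 .
\]

Put $\psi_{\pm1}(y)=\varphi_{\pm1}(y)+\frac3y\int_0^y\varphi_{\pm1}$. Then
\[
\psi_1(y)\ge\frac12-\frac3{8y}\ge\frac38\quad(y\ge3),\qquad
\psi_{-1}(y)\ge\frac12-\frac9{8y}\ge\frac{11}{40}\quad(y\ge5).
\]
For $1\le y<5$ we have $\psi_{-1}(y)=4-5y/8-3/y$. This expression is concave and takes the
values $3/8$ and $11/40$ at the endpoints. Hence $\psi_{\mu(d)}(D/d)>1/4$ for every
$d\in\mathcal D$.

Now add to (\ref{identity}) at $T=D$ three times its average over $0\le T\le D$, and
multiply by $4$. We get
\[
\frac52DM>|\mathcal D|+4R(D)+\frac{12}D\int_0^DR(T)\,dT .
\]
In particular $M>0$. The number of multiples of any $d\in\mathcal D$ in our progression
differs from $N/d$ by at most $1$. So the sum of $\Lambda$ over the progression is at least
$NM-|\mathcal D|\ge\frac52DM-|\mathcal D|$, and the proposition follows.
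\end{proof}

We record two consequences for large $N$, taking $D=2N/5$. Write $U(z)$ for the number of
terms of the progression with no prime factor $p\in\mathcal B$, $p\le z$.

First let $z=D/2=N/5$. Counting only primes, we have
$R(T)\ge(T-z)/(2\ln N)-o(N/\ln N)$ uniformly for $z\le T\le D$. Therefore
\begin{equation}\label{critical}
U(N/5)\ge\left(1+\frac34-o(1)\right)\frac D{\ln N}
=\left(\frac7{10}-o(1)\right)\frac N{\ln N}.
\end{equation}

Next fix $0<\alpha<1$ and let $z=N^{1-\alpha}$. Then $R(D)$ counts all products
$pm\in(D/2,D]$ in which $p\in\mathcal B$ and $m\le N^{\alpha/2}$ is composed of primes
congruent to $1$ modulo $4$. The sum of $1/m$ over such $m$ is $\gg_\alpha\sqrt{\ln N}$.
We recover the classical bound
\begin{equation}\label{classical}
U(N^{1-\alpha})\gg_\alpha N/\sqrt{\ln N}.
\end{equation}

The constructions in \cite{Rich,DiEl,KK} place the gap immediately after a number that
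imitates $-1/4$ modulo primes of $\mathcal B$. They need primes up to $4Y$ for a gap of
length $Y$. It is cheaper to imitate the negative integers. For $2\le x\le Y$ put
\[
Q(x,Y)=4\prod_{\substack{p\le x\\ p\not\equiv1\ (\mathrm{mod}\ 4)}}p^{[\ln Y/\ln p]+1},
\qquad\text{so that}\qquad Q(x,Y)\le4Y^{2\pi(x)}.
\]

\begin{proposition}\label{negative}
If $1\le j\le Y$ and $j$ has no prime factor $p\in\mathcal B$ with $p>x$, then $-j$ is not
a sum of two squares modulo $Q(x,Y)$.
\end{proposition}

\begin{proof}
Let $n\equiv-j\pmod{Q(x,Y)}$. If some $p\in\mathcal B$ divides $j$ to an odd power, then it
divides $n$ to the same power. Otherwise $j=2^v(4m+1)$. Since $2^{v+2}\mid Q(x,Y)$, the
number $n$ then has the form $2^v(4u-1)$. In neither case is $n$ a sum of two squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
A prime $p>N/5$ divides at most five terms of a progression with $N$ terms and difference
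$1$ or $4$. So by (\ref{critical}), a subset of $\mathcal B$ that contains a divisor of
every term has at least $(7/50-o(1))N/\ln N$ elements greater than $N/5$. This gives the
upper bound in (a).

The lower bound in (a) is Richards's construction. Let $z\sim2k\ln k$ be the $k$-th element
of $\mathcal B$, and let $4a\equiv-1$ modulo the first $k$ elements. Whenever $j\ge1$ and
$4j-1\le z$, one of these primes divides $4j-1$, and hence divides $a+j$.

In (b), the interval contains a progression of $N=[Y/4]$ numbers congruent to $1$ modulo
$4$. By $(*)$, each of them is divisible by a prime $p\in\mathcal B$ with $p\mid P$. Hence
$\ln\operatorname{rad}P\ge(7/50-o(1))N=(7/200-o(1))Y$, and $200/7<29$.

The first claim in (c) follows from Proposition \ref{negative} with $x=Y$, because
$\ln\operatorname{rad}Q(Y,Y)\sim Y/2$. For the second we remove the squares of the large
primes by the device of Kalmynin and Konyagin \cite{KK}. Fix a small $\varepsilon>0$ and
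put
\[
Q=Q(\varepsilon Y,Y)\prod_{\varepsilon Y<p\le Y,\ p\in\mathcal B}p,
\qquad\text{so that}\qquad\ln Q\le\left(\tfrac12+O(\varepsilon)\right)Y
\]
for large $Y$. There are at most $\pi(Y)/\varepsilon=o(Y)$ pairs $(p,j)$ with
$p\in\mathcal B$, $p>\varepsilon Y$, $1\le j\le Y$ and $p\mid j$. For each pair, $p$
divides $Qt-j$ for all $t$, while $p^2$ does so for at most one natural
$t\le\varepsilon Y$. Choose a natural $t\le\varepsilon Y$ that avoids all these values.
Together with Proposition \ref{negative}, this shows that none of $Qt-Y,\dots,Qt-1$ lies
in $\mathcal S$. The interval $[Qt,2Qt]$ contains a power of $2$, so $g(2QY)\ge Y$. Since
$\varepsilon$ is arbitrary, (c) follows.
\end{proof}

\section{Main result}

To bound $\delta(X,Y)$ from above, we construct a random residue class $\xi$ that no sieve
of level $X$ can distinguish from a uniform one. Its components at large primes cooperate
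so as to leave one of $\xi+1,\dots,\xi+Y$ unsifted. This is possible because, on passing
from primes near $Z$ to primes near $Z^2$, the number of primes that fit into one modulus
is halved, whereas the sifting removes less than half of the remaining numbers.

We begin with a statement on bounded independence. Its case of fair bits is known; see
\cite{BHLV}, and \cite{AH} for the duality argument that we use for it.

\begin{proposition}\label{indep}
There is an absolute constant $K\ge1$ with the following property. Let
$\Omega_1,\dots,\Omega_n$ be finite nonempty sets, let $A_i\subset\Omega_i$ have density
$q_i\le1/10$, and let $r\ge0$ be an integer. Then there are random elements
$\xi_i\in\Omega_i$ such that any $r$ or fewer of them are independent and uniform, and
always
\[
\#\{i:\xi_i\in A_i\}\le\frac54\sum_iq_i+Kr .
\]
\end{proposition}

\begin{proof}
For $r=0$ choose each $\xi_i$ outside $A_i$. Indices with $q_i=0$ can be sampled
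independently. So assume that $r\ge1$ and all $q_i>0$.

\emph{Fair bits.} Let $E\subset\{0,1\}^t$ consist of the points with at most
$t/2+2\sqrt{rt}$ ones. We claim that $E$ supports a distribution in which any $r$ or fewer
coordinates are independent fair bits.

Suppose not. Then by separation there is a linear combination $f$ of Walsh characters of
degrees $1,\dots,r$ that is positive on $E$. By Hoeffding's inequality the complement of
$E$ has uniform measure at most $e^{-8r}$. Since $f$ has mean zero, the Cauchy--Schwarz
inequality gives $\|f\|_1\le2e^{-4r}\|f\|_2$. On the other hand, Bonami's inequality
$\|f\|_4\le3^{r/2}\|f\|_2$ \cite[\S9.1]{OD} and H\"older's inequality give
$\|f\|_2\le3^r\|f\|_1$. This is a contradiction, as $f\ne0$ and $2\cdot3^re^{-4r}<1$.

\emph{Dyadic probabilities.} Suppose we have finitely many tokens, of which $n_m$ are to be
selected with probability $2^{-m}$ ($m\ge0$). Put $\sigma=\sum_m2^{-m}n_m$. Start with
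$T_m=\varnothing$ for large $m$ and let $m$ decrease to $0$. The set $T_m$ consists of the
$n_m$ tokens of probability $2^{-m}$ and of a subset of $T_{m+1}$, chosen afresh with the
distribution just constructed.

Any $r$ or fewer given tokens evolve exactly as they would under independent fair coins.
So membership in $T_0$ has the prescribed probabilities and is $r$-wise independent. The
numbers $u_m=2^{-m}|T_m|$ always satisfy
\[
u_m\le u_{m+1}+2^{-m}n_m+2^{(3-m)/2}\sqrt{ru_{m+1}} .
\]
Summing, we see that $u=\max_mu_m$ satisfies
$u\le\sigma+10\sqrt{ru}\le\sigma+u/20+500r$. Hence
$|T_0|\le\frac{20}{19}\sigma+527r$.

\emph{The general case.} Choose $m_i$ with $q_i/20<2^{-m_i}\le q_i/10$. Give the index $i$
a supply of $\lceil1.06\,q_i2^{m_i}\rceil\le22$ tokens of probability $2^{-m_i}$. Their
total probability is at most $1.16\,q_i$. Select the tokens $22r$-wise independently as
above.

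The index $i$ has a selected token with probability $q_i'\ge1-e^{-1.06q_i}\ge q_i$. If it
has one, mark it with probability $q_i/q_i'$, using an independent coin. The marks are
$r$-wise independent and have probabilities $q_i$. Their number never exceeds
$\frac54\sum_iq_i+527\cdot22r$. Finally, given the marks, choose the $\xi_i$ independently,
uniformly in $A_i$ for marked $i$ and uniformly in $\Omega_i\setminus A_i$ otherwise.
\end{proof}

Let $P$ be a multiple of $4$. We identify $\xi\in\mathbb Z/P\mathbb Z$ with its components
$\xi_p\in\mathbb Z/p^e\mathbb Z$, where $p^e$ is the exact power of $p$ in $P$. Call a
family of random components \emph{$X$-uniform} if its members at any set of primes with
product at most $X$ are independent and uniform. We shall choose the components in
successive groups. If each group is $X$-uniform conditionally on all earlier choices, then
the whole family is $X$-uniform. We say that a prime $p\in\mathcal B$ dividing $P$
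\emph{removes} $j$ if $p\mid\xi+j$.

\begin{proposition}\label{survive}
Let $Z\ge Y$ be larger than an absolute constant, and let $J\subset\{1,\dots,Y\}$ satisfy
\[
20K\frac{\ln X}{\ln Z}\le|J|\le\frac Z{10}.
\]
Then the components at the primes $p\in\mathcal B$ with $p\mid P$ and $p>Z$ can be chosen
$X$-uniformly in such a way that they never remove all of $J$.
\end{proposition}

\begin{proof}
Split these primes into the groups $Z^{2^i}<p\le Z^{2^{i+1}}$, $i\ge0$. A set of primes
with product at most $X$ has at most $r_i=[2^{-i}\ln X/\ln Z]$ members in the $i$-th
group. Let $J_0=J$, and let $J_{i+1}$ be the part of $J_i$ that is not removed by the
$i$-th group. We arrange inductively that $|J_i|\ge2^{-i}|J|$.

A prime $p>Z$ removes at most one element of $J_i$. It removes one for a set of values of
$\xi_p$ of density $|J_i|/p\le1/10$. By (\ref{mertens}), the sum of $1/p$ over a group is
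at most $0.36$. So Proposition \ref{indep} with $r=r_i$ gives a conditionally $X$-uniform
choice that removes at most
\[
0.45\,|J_i|+Kr_i\le0.45\,|J_i|+0.05\cdot2^{-i}|J|\le|J_i|/2
\]
elements. This completes the induction. There are finitely many nonempty groups, and every
$|J_i|$ is positive.
\end{proof}

For the lower bound we use inclusion--exclusion over the positions in the interval. We say
that $p$ \emph{divides $n$ exactly} if $p\mid n$ and $p^2\nmid n$. This happens for a set
of $n$ of density $\gamma_p=(p-1)/p^2$.

\begin{proposition}\label{minorant}
There is an absolute constant $C_1\ge1$ with the following property. Let $Y$ be large,
$J\subset\{1,\dots,Y\}$ and $z\ge Y^6$. Let $\mathcal P=\mathcal B\cap(Y^3,z)$,
$\theta=\prod_{p\in\mathcal P}(1-\gamma_p)$ and $m\ge\max(1,|J|\theta)$. Let $G$ be the set
of integers $n$ for which every $n+j$, $j\in J$, is exactly divisible by some
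$p\in\mathcal P$.

Then the indicator of $G$ has a minorant $V$ with mean value at least $e^{-5m}$, which is a
sum, with signs, of at most $z^{C_1m}$ indicators of residue classes. Their moduli are at
most $z^{C_1m}$ and are composed of primes from $\mathcal P$.
\end{proposition}

\begin{proof}
Put $k=|J|$. By (\ref{mertens}) we have $\theta\le3/4$.

We first bound the density of $G$. Select the pairs $(p,j)\in\mathcal P\times J$
independently, with probabilities $\gamma_p$. With probability $(1-\theta)^k\ge e^{-2m}$,
every $j$ occurs in a selected pair. Conditionally on this, the selections for different
$j$ are still independent, and $(p,j)$ is selected with probability at most $4/p$. So the
conditional probability that some prime is used twice is at most
$16k^2\sum_{p>Y^3}p^{-2}\le1/2$.

Fix a selection in which no prime is used twice. Consider the density of those $n$ for
which it is precisely the set of pairs $(p,j)$ such that $p$ divides $n+j$ exactly. This
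density has a factor $\gamma_p$ for each used prime and a factor $1-k\gamma_p$ for each
unused one. Since $1-k\gamma_p\ge(1-k^2\gamma_p^2)(1-\gamma_p)^k$, it is at least half the
probability of the selection. Hence $G$ has density at least $e^{-2m}/4\ge e^{-4m}$.

For $I\subset J$, let $a_I(n)$ be the product of those $p\in\mathcal P$ that exactly divide
some $n+j$ with $j\in I$. Let $\chi_I$ be the indicator of $a_I(n)=1$. If $|I|=r$, its mean
value is $\rho_r=\prod_{p\in\mathcal P}(1-r\gamma_p)\le\theta^r$. Let $L$ be the least odd
integer with $L\ge10m$. By the Bonferroni inequalities, the function
\begin{equation}\label{bonf}
\sum_{I\subset J,\ |I|\le L}(-1)^{|I|}\chi_I
\end{equation}
is a minorant of the indicator of $G$, and its mean value is at least
\[
e^{-4m}-\frac{m^{L+1}}{(L+1)!}\ge e^{-4m}-e^{-13m}.
\]

We now use the fundamental lemma of the sieve in the following form
\cite[Lemma~6.8]{FI}. Suppose that $f$ is multiplicative, $0\le f(p)<1$, and
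$\prod_{u\le p<v}(1-f(p))^{-1}\le A(\ln v/\ln u)^\kappa$ for $2\le u<v$. If
$s\ge9\kappa+1$, then there are upper and lower sieve weights $\lambda_d^\pm$ for the
primes $p<z$, bounded by $1$ in absolute value and supported on squarefree $d\le z^s$,
such that $\sum_d\lambda_d^\pm f(d)$ equals $\prod_{p<z}(1-f(p))$ with relative error at
most $e^{9\kappa-s}A^{10}$.

For $1\le|I|=r\le L$ take $f(p)=r\gamma_p$ on $\mathcal P$ and $f(p)=0$ elsewhere. The
hypothesis holds with $\kappa=r$ and $A=e^{O(r)}$. For squarefree $d$ composed of primes
from $\mathcal P$, the condition $d\mid a_I(n)$ defines a union of classes modulo $d^2$ of
density $f(d)$.

Form $V$ by replacing each such $\chi_I$ in (\ref{bonf}) by
$\sum_{d\mid a_I(n)}\lambda_d^-$ if $r$ is even and by $\sum_{d\mid a_I(n)}\lambda_d^+$ if
$r$ is odd. Then $V$ is still a minorant. Since $\sum_r\binom kr\rho_r\le e^m$, the mean
value decreases by at most $e^{O(m)-s}$. Take $s$ to be a large constant multiple of $m$, so
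that this loss is at most $e^{-13m}$. The mean value of $V$ is then at least
$e^{-4m}-2e^{-13m}\ge e^{-5m}$. It involves at most $(k+1)^Lz^{3s}$ classes, with moduli at
most $z^{2s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove (a) and (c). Let $W$ be a sieve of level $X$ for gaps of length $Y$. Let $P$
be a common multiple of $4$, of the moduli in $W$, and of all primes up to the number $Z$
chosen below. If $\xi\in\mathbb Z/P\mathbb Z$ is $X$-uniform, then the mean value of $W$
equals $\mathbb E\,W(\xi)$.

Say that $j\in\{1,\dots,Y\}$ \emph{survives} if $\xi+j\equiv1\pmod4$ and no prime removes
$j$. In that case $(*)$ gives $\xi+j\equiv u^2+v^2\pmod P$, with $u$ and $v$ as large as we
please. The natural number $u^2+v^2-j$ lies in the class $\xi$ and is not $Y$-free, so
$W(\xi)\le0$. Consequently
\begin{equation}\label{duality}
\text{mean value of }W\ \le\ \mathbb P(\text{no $j$ survives}).
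\end{equation}
In both parts we put $N=[Y/4]$. We begin by choosing uniformly and independently the
components at all primes outside $\mathcal B$ and at all primes $p\le z$, where $z$ is
specified below. We then work inside a progression of $N$ values $j\le Y$ with
$\xi+j\equiv1\pmod4$.

\smallskip
(a) Take $z=N/5$ and $Z=Y$. By (\ref{critical}), whatever the first choices were, the
progression contains a set $J$ of $k=\lceil Y/(10\ln Y)\rceil$ elements that have not been
removed.

A prime $p\in\mathcal B$ with $z<p\le Y$ removes at most five elements of $J$. It removes
at least one for a set of $\xi_p$ of density at most $k/p\le1/10$. By (\ref{mertens}) these
densities add up to $o(k)$. Apply Proposition \ref{indep} to these primes with
$r=[2\ln X/\ln Y]$. The resulting choice is conditionally $X$-uniform, since
$z\ge\sqrt Y$. It removes at most $o(k)+5Kr$ elements of $J$.

If $Y\ge C\ln X$ with $C$ large, then this number is at most $k/2$, and also
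$k/2\ge20K\ln X/\ln Y$. We complete the choice of $\xi$ by applying Proposition
\ref{survive} to what is left of $J$. Some $j$ always survives, so (\ref{duality}) gives
$\delta(X,Y)=0$.

\smallskip
(c) Take $z=N^{1-\varepsilon/2}$ and define $Z$ by $\ln Z=(B\ln X/Y)^2$, where
$B=B(\varepsilon)$ is large. The assumption on $Y$ gives $Z>Y$ and
$\lambda^2=Y^2/\ln X\le Y^{1-\varepsilon}$. By (\ref{classical}), the first choices leave a
set $J$ of $k\asymp_\varepsilon Y/\sqrt{\ln Y}$ elements that have not been removed. Choose
the components at the primes $p\in\mathcal B$ with $z<p\le Z$ uniformly and independently
as well.

For $z<p\le Y$, the numbers of elements of $J$ removed by the individual primes are
independent. They are at most $2Y^{\varepsilon/2}$ and have means $k/p$, which add up to at
most $0.36k$. By Chernoff's inequality, at least $k/2$ elements remain, except with
probability at most $\exp(-c'kY^{-\varepsilon/2})\le e^{-\lambda^2}$. Here $c'>0$ is
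absolute.

Suppose that at least $k/2$ elements remain. Each prime in $(Y,Z]$ removes at most one of
them. By (\ref{mertens}), the number $k'$ of elements left after these primes has
expectation
\[
\mathbb E\,k'\gg k\sqrt{\frac{\ln Y}{\ln Z}}\gg_\varepsilon\frac Y{\sqrt{\ln Z}}
=\frac{\lambda^2}B .
\]
The number $k'$ counts empty bins in a given set of bins after independent throws of balls.
The indicators of empty bins are negatively associated, so Chernoff's bound
$\mathbb P(k'\le\frac12\mathbb E\,k')\le\exp(-\frac18\mathbb E\,k')$ holds \cite{DR}.

For large $B$ we have $\frac12\mathbb E\,k'\ge20K\lambda^2/B^2=20K\ln X/\ln Z$. Also
$k'\le k\le Z/10$. So outside the two exceptional events we can finish by Proposition
\ref{survive}, and some $j$ survives. On the exceptional events we choose the remaining
components uniformly. Now (\ref{duality}) gives (c).

\smallskip
(b) Put $T=\ln X/Y\ge1/c$, so that $\lambda^2=Y/T$. We shall find a modulus $Q\le X^{1/4}$
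composed of primes $p\le Y$, a set $\mathcal A$ of classes modulo $Q$, and sets
$J_b\subset\{1,\dots,Y\}$ for $b\in\mathcal A$. They will be such that $n+j\notin\mathcal S$
whenever $n\equiv b\pmod Q$, $1\le j\le Y$ and $j\notin J_b$. We shall also find $z$ and
$m$, admissible in Proposition \ref{minorant} for every $J_b$, with
\begin{equation}\label{params}
|\mathcal A|/Q\ge e^{-O(\lambda^2)},\qquad m\ll\lambda^2,\qquad z^{C_1m}\le X^{1/4}.
\end{equation}
The implied constants will not depend on $c$.

Given these, let $V_b$ be the minorant for $J_b$. Put $W(n)=V_b(n)$ if
$n\equiv b\pmod Q$ with $b\in\mathcal A$, and $W(n)=0$ otherwise. This is a sieve of level
$X$ for gaps of length $Y$. By the Chinese remainder theorem its mean value is at least
$e^{-O(\lambda^2)}$. It is a sum, with signs, of at most $X^{1/2}$ indicators of classes.
Therefore the number of $Y$-free $n\le X$ is at least
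\[
\sum_{n\le X}W(n)\ge Xe^{-O(\lambda^2)}-X^{1/2}.
\]
Since $\lambda^2\le c^2\ln X$, this proves (b) for small $c$. It remains to arrange
(\ref{params}).

Our first choice is $Q=\prod_{p\le Y,\,p\in\mathcal B}p^2$, which is at most $X^{1/4}$ for
small $c$. Let $J_b$ consist of those $j$ for which no $p\in\mathcal B$ with $p\le Y$
divides $b+j$ exactly. The average of $|J_b|$ over $b$ is $O(Y/\sqrt{\ln Y})$. Let
$\mathcal A$ consist of the classes for which $|J_b|$ is at most twice the average, so that
$|\mathcal A|\ge Q/2$. By (\ref{mertens}) there is an absolute $C_2\ge1$ such that
$|J_b|\theta\le C_2Y/\sqrt{\ln z}$ for all $b\in\mathcal A$ and $z\ge Y^6$. Put
\[
\eta=\frac1{4C_1C_2},\qquad\ln z=(\eta T)^2,\qquad m=\frac{C_2\lambda^2}\eta .
\]
Then $C_1m\ln z=\frac14\ln X$. This gives (\ref{params}) provided that
$(\eta T)^2\ge6\ln Y$.

In the remaining case $T\ll\sqrt{\ln Y}$. Put $x=Y/T=\lambda^2$ and $Q=Q(x,Y)$. Since
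$\ln x\sim\ln Y$, we have $\ln Q\ll\lambda^2$, and so $Q\le X^{1/4}$ for small $c$. Let
$\mathcal A$ consist of the single class $b=-Y-1$. By Proposition \ref{negative} we may take
for $J_b$ the set of $j$ for which $Y+1-j$ has a prime factor $p\in\mathcal B$ with $p>x$.
By (\ref{mertens}),
\[
|J_b|\le m:=C_3\frac{Y\ln T}{\ln Y}
\]
with an absolute $C_3\ge1$. Here $m\ll\lambda^2$, because $T\ln T\le\ln Y$ for large $X$.
Take $z=Y^6$. Then $m\ln z=6C_3\frac{\ln T}T\ln X$, which is at most $(4C_1)^{-1}\ln X$ if
$c$ is small. Thus (\ref{params}) holds in this case too.
\end{proof}

\begin{remark}
Theorem \ref{main} limits a method and gives no upper bound for $g(X)$. Replacing $X$ by
$X^A$, we see that a sieve with positive mean value that detects gaps of length $L\ln X$
must involve moduli with radical greater than $X^{L/C}$. Once $L$ is large, a single class
to such a modulus typically contains no integer up to $X$. Any use of such weights on
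$[1,X]$ therefore needs information beyond the equidistribution of the integers in
individual progressions, such as cancellation between the remainders of different classes.
\end{remark}

\end{document}
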